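\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dV}{d\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lmm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Localization of Bergman kernels on cusps]{A short proof of the localization principle for Bergman kernels on complex hyperbolic cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
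We give a short proof of Zhou's localization principle for Bergman kernels on K\"ahler manifolds with complex hyperbolic cusps. Pairing a peak section with a truncated Gaussian gives a mean value inequality with a small constant, and iterating it shows that the section is negligible on a thin collar. The only substantial analytic input is H\"ormander's $L^2$ estimate. No expansion of the Bergman kernel and no formula for the model kernel is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(\LL,h)$ be a positive Hermitian line bundle on a K\"ahler manifold $(M,\omega)$ of dimension $n$. For an open set $X\subset M$, let $H_m(X)$ be the Hilbert space of holomorphic sections of $\LL^m$ over $X$ that are square integrable for $h^m$ and $\dV_\omega=\omega^n/n!$. In terms of an orthonormal basis $\{S_i\}$, the Bergman kernel and the Bergman kernel function of $X$ are
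$$B_{X,m}(x,y)=\sum_i S_i(x)\otimes S_i(y)^*,\qquad \rho_{X,m}(x)=\sum_i|S_i(x)|^2 .$$

On a compact manifold, the behavior of these objects as $m\to\infty$ depends only on the local geometry, by the work of Tian \cite{Tian}, Catlin \cite{Catlin}, Zelditch \cite{Zelditch} and Dai--Liu--Ma \cite{DLM}. Their asymptotics are not uniform along a cusp. Punctured Riemann surfaces were treated by Auvray--Ma--Marinescu \cite{AMM1,AMM2} and Sun--Sun \cite{SS}, and Cheng--Yau metrics by J.~Sun \cite{Sun}. Zhou \cite{Zhou} extended the localization theorems of \cite{AMM1,AMM2} to complex hyperbolic cusps of any dimension. The purpose of this paper is to give a simpler proof of his main theorem.

We recall the setting of \cite{Zhou}. Let $(D,\omega_D)$ be a flat Abelian variety of dimension $n-1$ (a point if $n=1$), and let $\pi_D:(\LL_D,h_D)\to D$ be a Hermitian line bundle with curvature $-\omega_D$. Regard $h_D$ as a function on the total space, and put
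$$t=-\log h_D,\qquad V_s=\{0<h_D<s\},\qquad V=V_1,\qquad \omega_V=-\ddbar\log t .$$
Then $\omega_V$ is a complete K\"ahler metric on $V$. Let $\Gamma$ be a finite group of holomorphic isometries of $V$ that preserves $h_D$ and acts freely. The quotient $V/\Gamma$ is a \emph{complex hyperbolic cusp}.

\begin{definition}[Asymptotic complex hyperbolic cusp]\label{defcusp}
An open set $U\subset M$, identified biholomorphically with $V_r/\Gamma$ for some $r<e^{-1}$, is an asymptotic complex hyperbolic cusp of order $\alpha>0$ if $\Ric(h)=\omega$ on $U$ and $\LL|_U$ has a holomorphic frame $e_\LL$ with $|e_\LL|^2=te^u$, where $u$ and each of its $\omega_V$-covariant derivatives are $O(t^{-\alpha})$ as $t\to\infty$. It is understood that nothing degenerates at the outer boundary $h_D=r$, so that
\begin{equation}\label{bounded}
C^{-1}\omega_V\le\omega\le C\omega_V\quad\text{and}\quad|\nabla^ju|_{\omega_V}\le C_j\quad(j\ge0)\quad\text{on }U .
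\end{equation}
For $s\le r$ we write $U_s=V_s/\Gamma\subset U$ and $t_s=|\log s|$.
\end{definition}

\begin{definition}[Admissible pair]
For $m\ge2$ put $\varepsilon_m=\log m/\sqrt m$. Given $\xi,\kappa>0$, a pair $(\gamma,\sigma)$ of positive numbers is $(m,\xi,\kappa,r)$-admissible if $\sigma\le r$, $\gamma\ge e^{-\kappa/\varepsilon_m}$ and $\log\sigma\ge e^{-\xi\varepsilon_m}\log\gamma$.
\end{definition}

\begin{definition}[Pseudoconvex]
We call $(M,\omega)$ pseudoconvex if it has a smooth plurisubharmonic function each of whose closed sublevel sets consists of a compact set and finitely many cusp ends, and is therefore complete.
\end{definition}

Below, $\norm{\cdot}_{C^k}$ is the sum of the pointwise norms of the covariant derivatives of order at most $k$ on $M\times M$, taken with respect to $h$ and $\omega$.

\begin{thm}[{Zhou \cite[Theorem 1.1]{Zhou}}]\label{main}
Suppose that $\Ric(h)\ge\epsilon\omega$ and $\Ric(\omega)\ge-\Lambda\omega$ for some $\epsilon,\Lambda>0$, and that $U\subset M$ is an asymptotic complex hyperbolic cusp of order $\alpha>0$. Suppose also that either $(M,\omega)$ is complete, or $M$ is pseudoconvex and $\bar U$ is complete. Given $\xi,\kappa,\beta>0$ and integers $k,l\ge0$, there is a constant $C$ such that the following hold for every $m\ge\max\{n,2\}$ and every $(m,\xi,\kappa,r)$-admissible pair $(\gamma,\sigma)$.

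If one of the points $x,y$ lies in $U_\gamma$ and the other in $U\setminus U_\sigma$, then
\begin{equation}\label{main1}
\norm{B_{M,m}(x,y)}_{C^k}\le Cm^{-l}\,t(x)^{-\beta}t(y)^{-\beta}.
\end{equation}
If $x,y\in U_\gamma$, then
\begin{equation}\label{main2}
\norm{B_{U_\sigma,m}(x,y)-B_{M,m}(x,y)}_{C^k}\le Cm^{-l}\,t(x)^{-\beta}t(y)^{-\beta}.
\end{equation}
Finally,
\begin{equation}\label{main3}
\sup_{x\in U_\gamma}\left|\frac{\rho_{M,m}(x)}{\rho_{U_\sigma,m}(x)}-1\right|\le Cm^{-l}.
\end{equation}
\end{thm}

\begin{rmk}
Our wording differs from that of \cite{Zhou} in three places. In each of them the literal statement would be false.
\begin{enumerate}[1)]
\item One of the two regions for \eqref{main1} is printed there as $(U\setminus U_\gamma)\times U_\gamma$, which touches the diagonal. The proof there treats $(U\setminus U_\sigma)\times U_\gamma$, as we do.
\item The first two estimates are stated there for all $m$. Admissibility needs $m\ge2$, and \eqref{main2} fails for $2\le m<n$. Indeed, for the model $M=V$ with $u=0$, the integral in the proof of Lemma \ref{decay} shows that $H_m(V)=0$, while $H_m(V_\sigma)$ contains the unbounded section $e_\LL^m$.
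\item The convention \eqref{bounded} is tacit in \cite{Zhou}, where it underlies Lemma 4.3 and the distance estimates in the proof of Theorem 1.1. It holds automatically after any decrease of $r$. Some such condition is needed. Let $M$ be the Poincar\'e punctured disc, and let $U$ be a smaller punctured disc with a radial slit, parametrized by the Riemann map. Near the tip of the slit, the two regions in \eqref{main1} can come within $O(\varepsilon_m^2)=o(m^{-1/2})$ of each other, and there $|B_{M,m}|\sim m/2\pi$.
\end{enumerate}
\end{rmk}

The collar between $U_\gamma$ and $M\setminus U_\sigma$ may be as thin as a constant times $\xi\varepsilon_m$. At this distance the usual Agmon bound $e^{-c\sqrt m\,\dist}$ (see \cite{MM}) gives only a fixed power of $m$. To obtain every power, Zhou uses a uniform Tian--Yau--Zelditch expansion, together with Cheeger--Gromov coordinates and injectivity radius bounds. He treats shallow and deep base points separately, and he uses the series for the model kernel to get the decay in $t$.

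Our argument is as follows. A peak section $K$ based in $U_\gamma$ is almost orthogonal to every almost holomorphic section supported in the collar. Testing $K$ against a truncated Gaussian centered at a point $y$ of the collar gives
$$|K(y)|\le Cm^{-1/3}\sup_{\text{near }y}|K|+O(m^{-\infty})\norm{K}.$$
This needs only the second order Taylor polynomial of the potential, and it holds on balls whose radius is any fixed fraction of $\varepsilon_m$. We can therefore apply it as many times as we like inside the collar. The resulting bound is relative to $\norm K$, so it yields all three estimates, at every depth in the cusp.

Several ingredients are borrowed. The reduction to peak sections of jet functionals is Zhou's, and so is the weight $\log|F-F(x)|^2$ \cite[Lemma 4.4]{Zhou}. We use this weight only on the cusp, where it is plurisubharmonic and needs no cut-off. Forcing a solution of $\dbar$ to vanish by a logarithmic pole is standard; see for instance \cite[Lemma 2.1]{BD}. Truncated Gaussians go back to Tian \cite{Tian}, and the mean value property against a Gaussian weight is familiar from upper bounds for Bergman kernel functions \cite{Berman}. The closest precedent that we know for the iteration is Christ's \cite{Christ}, who obtains off-diagonal decay on compact manifolds by iterating a short-range parametrix of the Kodaira Laplacian; see also \cite{HX}. Our charts are quasi-coordinates in the sense of \cite{CY,Kobayashi}. No result of \cite{Zhou} is used in the proof.

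Section \ref{prelim} recalls the $L^2$ estimate and the formal properties of peak sections. Section \ref{cusp} contains four elementary lemmas on the cusp. Theorem \ref{main} is proved in Section \ref{local}.

\section{Preliminaries}\label{prelim}

We keep the hypotheses of Theorem \ref{main} throughout. Positive constants $c,C$ may depend on the fixed data, but never on $m$, on the admissible pair, or on the points and sections considered. Pointwise norms are written $|\cdot|$ and $L^2$ norms $\norm\cdot$.

We use H\"ormander's estimate in Demailly's form \cite[Th\'eor\`emes 4.1 and 5.1]{Dem}.

\begin{prop}\label{hormander}
Let $(X,\omega)$ be a K\"ahler manifold that admits some complete K\"ahler metric. Let $(E,h_E)$ be a Hermitian line bundle with $\Ric(h_E)+\Ric(\omega)\ge\omega$, and let $\psi\not\equiv-\infty$ be a decreasing limit of smooth plurisubharmonic functions. For every smooth $\dbar$-closed $E$-valued $(0,1)$-form $\zeta$ with $\int_X|\zeta|^2e^{-\psi}\dV_\omega<\infty$, there is a smooth section $v$ with
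$$\dbar v=\zeta,\qquad\int_X|v|^2e^{-\psi}\dV_\omega\le\int_X|\zeta|^2e^{-\psi}\dV_\omega .$$
\end{prop}

When $m\epsilon\ge\Lambda+1$, this applies to $E=\LL^m$ on $U_s$ and on $M$. Indeed, $U_s$ carries the complete metric $-\ddbar\log(t-t_s)$, which is the pull-back of $\omega_V$ by a scaling of the fibers. If $M$ is pseudoconvex by means of a function $\varphi$, then $\omega+\ddbar e^\varphi$ is complete, because $e^{\varphi/2}$ is bounded along every path of finite length.

A \emph{jet functional at $x$} is a map
$$T(S)=\left\langle\nabla^jS(x)(\nu_1,\dots,\nu_j),e_x\right\rangle,\qquad0\le j\le k,$$
where the $\nu_i$ are real unit tangent vectors at $x$ and $e_x\in\LL^m_x$ is a unit vector. For an open set $X\ni x$, let $K_T^X\in H_m(X)$ be the section with $T(S)=\langle S,K_T^X\rangle$ for all $S\in H_m(X)$. It is the peak section of $T$, without normalization. \emph{We extend $K_T^X$ by zero outside $X$.}

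Since $K_T^X=\sum_i\overline{T(S_i)}S_i$, the components of the covariant derivatives of $B_{X,m}$ of order at most $k$ at $(x,y)$ are numbers of the form
\begin{equation}\label{components}
\sum_iT(S_i)\overline{T'(S_i)}=\langle K_{T'}^X,K_T^X\rangle=\overline{T'(K_T^X)},
\end{equation}
where $T,T'$ are jet functionals at $x,y$. When $j=0$ we have $\rho_{X,m}(x)=\norm{K_T^X}^2$.

If $X\subset Y$, then $\langle S,K_T^X\rangle=T(S)$ also for $S\in H_m(Y)$. Hence \emph{$K_T^Y$ is the orthogonal projection of $K_T^X$ onto $H_m(Y)$}. In particular $\norm{K_T^Y}\le\norm{K_T^X}$, and
\begin{equation}\label{pythagoras}
\langle K_{T'}^X,K_T^X\rangle-\langle K_{T'}^Y,K_T^Y\rangle=\langle K_{T'}^X-K_{T'}^Y,\;K_T^X-K_T^Y\rangle .
\end{equation}

\section{Holomorphic sections on complex hyperbolic cusps}\label{cusp}

Let $\theta$ be the angle in the fibers of $\LL_D$. From the definition of $\omega_V$,
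\begin{equation}\label{metric}
\omega_V=t^{-1}\pi_D^*\omega_D+t^{-2}\sqrt{-1}\,\partial t\wedge\dbar t,\qquad\dV_{\omega_V}=t^{-n-1}\,dt\,d\theta\,\dV_{\omega_D}.
\end{equation}
By \eqref{bounded}, $U$ has finite volume and $|d\log t|_\omega\le C$. Sets defined by inequalities in $t$ are understood as subsets of $U$. The slabs $\{b\le t\le b'\}$ with $b>t_r$ are compact, so a path in $M$ can leave such a slab only through one of its two boundary levels. It follows that
\begin{equation}\label{distance}
\dist_\omega\big(\{t\ge b'\},\,M\setminus\{t>b\}\big)\ge c\log(b'/b),\qquad b'>b\ge t_r .
\end{equation}
The set $\{t\le2t_r\}$ is totally bounded and $\bar U$ is complete, so this set is relatively compact in $M$.

\subsection{Charts and pointwise estimates}

Write $z=(z',z_n)\in\C^{n-1}\times\C$. We do not ask our charts to be injective.

\begin{lmm}\label{charts}
For every $y\in U$ there is a local biholomorphism $p_y:\{|z|<\frac18\}\to V/\Gamma$, at most $Ct(y)^n$-to-one, such that $p_y(0)=y$ and
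\begin{equation}\label{tchart}
t\circ p_y=t(y)\left(1-2\re z_n-|z'|^2\right).
\end{equation}
On any ball about $0$ that $p_y$ maps into $U$, the potential $\phi_y=-\log(|e_\LL|^2\circ p_y)$ of $p_y^*\omega$ has bounded derivatives of each positive order, and $p_y^*\omega\ge c\,\omega_{Euc}$. These bounds are independent of $y$.
\end{lmm}

\begin{proof}
Lift $y$ to $\tilde y\in V$ and put $t_0=t(y)>1$. On the universal cover $\C^{n-1}$ of $D$, take affine coordinates $z'$ with origin over $\pi_D(\tilde y)$ and $\omega_D=\ddbar|z'|^2$. The pull-back of $\LL_D$ is trivial, and pluriharmonic functions on $\C^{n-1}$ are real parts of holomorphic ones. So there is a holomorphic frame $e_D$ with $h_D(e_D)=e^{|z'|^2}$ and $\tilde y=e^{-t_0/2}e_D(0)$. Let $p_y(z)$ be the image in $V/\Gamma$ of
$$e^{-t_0/2+t_0z_n}\,e_D\big(\sqrt{t_0}\,z'\big).$$
This gives \eqref{tchart}. A point of $V/\Gamma$ has $|\Gamma|$ lifts to $V$. Each lift determines $\sqrt{t_0}\,z'$ modulo the lattice of $D$, and then $t_0z_n$ modulo $2\pi\sqrt{-1}$. This leaves at most $Ct_0^{n-1}\cdot Ct_0$ preimages. By \eqref{tchart}, $p_y^*\omega_V$ does not depend on $y$, so the last assertions follow from \eqref{bounded}.
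\end{proof}

\begin{lmm}\label{cauchy}
Fix $a\in(0,1]$. If $T$ is a jet functional at $y\in U$ and $S$ is a holomorphic section of $\LL^m$ on the geodesic ball $B_{a/m}(y)\subset M$, then
$$|T(S)|\le Cm^{n+k}\,t(y)^{n/2}\norm S_{L^2(B_{a/m}(y))}.$$
\end{lmm}

\begin{proof}
If $t(y)>2t_r$, use the chart $p_y$, whose image lies in $U$. The remaining points form a relatively compact subset of $M$, and for them we use finitely many ordinary charts. Scale the frame to have length one at $y$. A coordinate ball of radius $c/m$ maps into $B_{a/m}(y)$. On it the weight of $h^m$ is comparable to $1$, and the connection form of $\LL^m$ and its derivatives are $O(m)$. Cauchy's estimates bound $|T(S)|$ by $Cm^{n+k}$ times the $L^2$ norm of $S$ in the chart. The multiplicity of the chart accounts for the factor $t(y)^{n/2}$.
\end{proof}

\subsection{Decay along the cusp and a separating map}

\begin{lmm}\label{decay}
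If $m\ge n$, $b\ge t_r$ and $S\in H_m(\{t>b\})$, then
$$\norm S^2_{L^2(\{t>2b\})}\le C^me^{-b}\norm S^2_{L^2(\{t>b\})}.$$
\end{lmm}

\begin{proof}
Write $S=fe_\LL^m$, lift $f$ to $V$, and let $A(t)$ be the integral of $|f|^2\,d\theta\,\dV_{\omega_D}$ over the level $t$. Parseval's identity for the Laurent series of $f$ on each fiber gives $A(t)=\sum_{j\in\mathbb Z}a_je^{-jt}$ with $a_j\ge0$. By \eqref{bounded} and \eqref{metric}, for $b'\ge b$ the number $\norm S^2_{L^2(\{t>b'\})}$ agrees, up to a factor of at most $C^m$, with
$$I(b')=\int_{b'}^\infty A(t)\,t^{m-n-1}dt .$$
As $m\ge n$ and $I(b)<\infty$, we have $a_j=0$ for $j\le0$. Hence $A(2t)\le e^{-t}A(t)$, and the substitution $t\mapsto2t$ gives $I(2b)\le2^{m-n}e^{-b}I(b)$.
\end{proof}

\begin{lmm}\label{separate}
There are an integer $q\ge1$ and a holomorphic map $F:V\to\C^d\setminus\{0\}$ such that $|F|\le Ch_D^{q/2}$ and
$$|F(\tilde y)-F(\tilde x)|\ge c\,\big|h_D(\tilde y)^{q/2}-h_D(\tilde x)^{q/2}\big|,\qquad\tilde x,\tilde y\in V .$$
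\end{lmm}

\begin{proof}
Choose $q$ so that $\LL_D^{-q}$ is very ample, and let the components of $F(\tilde x)$ be the values of a basis of $H^0(D,\LL_D^{-q})$ on $\tilde x^{\otimes q}$. The ratio $h_D^{q/2}/|F|$ is a smooth positive function on $D\subset\mathbb P^{d-1}$. Extend it to a smooth function $\vartheta$ on $\mathbb P^{d-1}$. The function $w\mapsto\vartheta([w])|w|$ is homogeneous of degree one and smooth away from $0$, so it is Lipschitz on $\C^d$. Its composition with $F$ is $h_D^{q/2}$.
\end{proof}

\section{Localization of Bergman kernels}\label{local}

Let $m\ge\max\{n,2\}$, let $(\gamma,\sigma)$ be admissible, and set
$$\delta=\xi\varepsilon_m/7,\qquad\tau=\log(t/t_\gamma),\qquad\Omega=\{\tau>-6\delta\}.$$
Admissibility gives $U_\gamma=\{\tau>0\}\subset\Omega\subset\{\tau>-7\delta\}\subset U_\sigma$, and
\begin{equation}\label{sizes}
1\le t_\gamma\le C\sqrt m,\qquad c/\sqrt m\le\delta\le C,\qquad\delta t_\gamma\le C .
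\end{equation}
By \eqref{distance}, we can fix $a\in(0,1]$, independent of $m$, so small that the balls $B(y)=B_{a/m}(y)$ satisfy
\begin{equation}\label{balls}
B(y)\subset\Omega\cap\{t>t(y)/2\}\ \text{ if }\tau(y)\ge-5\delta,\qquad B(y)\cap\Omega=\emptyset\ \text{ if }y\notin U_\sigma .
\end{equation}
We write $O(m^{-\infty})$ for a quantity that is $O(m^{-j})$ for every $j$, uniformly in the pair, the points and the functionals.

\subsection{Localization of peak sections}

In this subsection $T$ is a jet functional at a point $x\in U_\gamma$, and $K=K_T^\Omega$. We first bound the size of $K$.

\begin{lmm}\label{size}
We have $\norm K\le Cm^{2n+k+\beta}\,t(x)^{-\beta}$.
\end{lmm}

\begin{proof}
Let $S\in H_m(\Omega)$ have norm one, and let $C_0$ be a large constant. If $t(x)\le C_0m$, the required bound for $|T(S)|$ follows at once from Lemma \ref{cauchy}. Otherwise $t(x)/4\ge t_\gamma$. Then \eqref{balls} and Lemma \ref{decay}, with $b=t(x)/4$, give
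$$\norm S^2_{L^2(B(x))}\le C^me^{-t(x)/4}\le e^{-t(x)/8},$$
and Lemma \ref{cauchy} again gives the bound.
\end{proof}

Next we show that $K$ is almost orthogonal to almost holomorphic sections supported outside $\{\tau>-\delta\}$.

\begin{lmm}\label{orthogonal}
Suppose that $m\epsilon\ge\Lambda+1$. If $\Phi$ is a smooth square integrable section of $\LL^m$ on $\Omega$ that vanishes on $\{\tau>-\delta\}$, then
$$|\langle\Phi,K\rangle|\le Cm^{(n+k)|\Gamma|/2}\norm{\dbar\Phi}\norm K .$$
\end{lmm}

\begin{proof}
Lift $x$ to $\tilde x\in V$, take $F$ from Lemma \ref{separate}, and put
$$\psi=(n+k)\sum_{g\in\Gamma}\log\left(\gamma^{-q}\,|F\circ g-F(\tilde x)|^2\right).$$
This function descends to $\Omega$. It is a decreasing limit of smooth plurisubharmonic functions, as one sees by adding $1/j$ inside each logarithm.

On $\Omega$ we have $t\ge t_\gamma-6\delta t_\gamma\ge t_\gamma-C$. So $h_D\le C\gamma$ and $\psi\le C$ there. Where $\tau\le-\delta$ we have $t\le t_\gamma-c\delta$, so $h_D^{q/2}\ge(1+c\delta)\gamma^{q/2}$, while $h_D(\tilde x)<\gamma$. By Lemma \ref{separate}, on the support of $\Phi$,
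$$e^{-\psi}\le C\delta^{-2(n+k)|\Gamma|}\le Cm^{(n+k)|\Gamma|}.$$
We may assume $\norm{\dbar\Phi}<\infty$. Proposition \ref{hormander} on $\Omega$ then gives $v$ with $\dbar v=\dbar\Phi$ and
$$c\norm v^2\le\int_\Omega|v|^2e^{-\psi}\dV_\omega\le Cm^{(n+k)|\Gamma|}\norm{\dbar\Phi}^2 .$$
In coordinates $z$ centered at $x$, the section $v$ is holomorphic near $0$ and $e^{-\psi}$ is at least a positive multiple of $|z|^{-2(n+k)}$. Hence the $k$-jet of $v$ at $x$ is zero. Thus $\Phi-v\in H_m(\Omega)$ and $\langle\Phi-v,K\rangle=T(\Phi-v)=0$. It follows that $|\langle\Phi,K\rangle|\le\norm v\norm K$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{key}
We have $\norm{K_T^\Omega-K_T^M}=O(m^{-\infty})\norm{K_T^\Omega}$.
\end{prop}

\begin{proof}
The left side is at most $\norm K$, because $K_T^M$ is an orthogonal projection of $K$. So we may assume that $m$ is large and $K\neq0$. We scale $T$ so that $\norm K=1$; Lemma \ref{orthogonal} is unaffected.

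\smallskip
\emph{Part 1. A mean value inequality.} Fix an integer $N\ge1$. In Parts 1 and 2, constants and the threshold for $m$ may depend on $N$. We claim that if $|\tau(y)+3\delta|\le2\delta-\delta/N$, then
\begin{equation}\label{meanvalue}
|K(y)|\le Cm^{-1/3}\sup_{|\tau-\tau(y)|\le\delta/N}|K|+O(m^{-\infty}).
\end{equation}

Compose $p_y$ with a linear map, and multiply the frame $p_y^*e_\LL$ by the exponential of a holomorphic polynomial of degree at most two. By Lemma \ref{charts} and Taylor's formula, we obtain a chart $p$ and a holomorphic frame $e_y$ of $p^*\LL$ with
$$|e_y|^2=e^{-\phi},\qquad\phi=|z|^2+O(|z|^3),\qquad p^*\dV_\omega=2^n\big(1+O(|z|)\big)d\lambda,$$
where $\lambda$ is Lebesgue measure. The linear map and its inverse are uniformly bounded. We work on the ball $|z|\le R=c\delta/N$, with $c$ so small that, by \eqref{tchart}, $p$ maps it into
$$\{|\tau-\tau(y)|<\delta/N\}\subset\{-5\delta<\tau<-\delta\}.$$
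The two properties of this radius that we need are
\begin{equation}\label{radius}
mR^2\ge c(\log m)^2,\qquad R+mR^3=O(m^{-1/3}).
\end{equation}

Fix a smooth $\eta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and is supported in $[0,1)$. Let $\Phi$ be the push-forward under $p$ of $\eta(|z|/R)\,e_y^m$, obtained by summing over preimages. It is a smooth section with compact support in $\{-5\delta<\tau<-\delta\}$. Each sum has at most $Ct(y)^n\le Cm^n$ terms, so the Cauchy--Schwarz inequality and \eqref{radius} give
$$\norm{\dbar\Phi}^2\le Cm^nR^{-2}e^{-mR^2/4}=O(m^{-\infty}).$$
By Lemma \ref{orthogonal}, $\langle K,\Phi\rangle=O(m^{-\infty})$.

Now write $p^*K=fe_y^m$ with $f$ holomorphic. By \eqref{radius} and the mean value property of $f$ on spheres,
\begin{align*}
2^{-n}\langle K,\Phi\rangle&=\int f\,\eta(|z|/R)\,e^{-m|z|^2}\big(1+O(m^{-1/3})\big)d\lambda\\
&=f(0)\int\eta(|z|/R)\,e^{-m|z|^2}d\lambda+O(m^{-1/3})\int_{|z|\le R}|f|\,e^{-m|z|^2}d\lambda .
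\end{align*}
Here $|f(0)|=|K(y)|$, and the integral multiplying $f(0)$ is at least $cm^{-n}$. Since $|f|e^{-m|z|^2/2}\le C|K\circ p|$, the last integral is at most $Cm^{-n}\sup_{|z|\le R}|K\circ p|$. Multiplying by $m^n$ proves \eqref{meanvalue}.

\smallskip
\emph{Part 2. Iteration.} For $0\le j\le N$, let $\mu_j$ be the supremum of $|K|$ on $\{|\tau+3\delta|\le(2-j/N)\delta\}$. Lemma \ref{cauchy}, \eqref{sizes} and \eqref{balls} give $\mu_0\le Cm^{2n}$. By \eqref{meanvalue},
$$\mu_{j+1}\le Cm^{-1/3}\mu_j+O(m^{-\infty}).$$
Hence $\mu_N\le Cm^{2n-N/3}$. The set defining $\mu_N$ does not depend on $N$, and $N$ is arbitrary. Therefore
\begin{equation}\label{collar}
\sup_{-4\delta\le\tau\le-2\delta}|K|=O(m^{-\infty}).
\end{equation}

\smallskip
\emph{Part 3. Cutting off.} Let $\chi$ be a smooth function of $\tau$ with $0\le\chi\le1$ and $|d\chi|\le C/\delta$, equal to $0$ for $\tau\le-4\delta$ and to $1$ for $\tau\ge-2\delta$. As $U$ has finite volume, \eqref{collar} gives $\norm{K\dbar\chi}=O(m^{-\infty})$. Lemma \ref{orthogonal}, applied to $\Phi=(1-\chi)K$, then gives
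$$\norm{(1-\chi)K}^2\le\langle(1-\chi)K,K\rangle=O(m^{-\infty}).$$
By \eqref{distance}, $\chi K$ is a smooth section on all of $M$. Proposition \ref{hormander} on $M$, with $\psi=0$, gives $v$ with $\chi K-v\in H_m(M)$ and $\norm v\le\norm{K\dbar\chi}$. Since $K_T^M$ is the element of $H_m(M)$ nearest to $K$,
$$\norm{K-K_T^M}\le\norm{(1-\chi)K}+\norm v=O(m^{-\infty}).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For a jet functional $T$ at $x\in U_\gamma$, put $E_T=\norm{K_T^\Omega-K_T^M}$. By Proposition \ref{key} and Lemma \ref{size},
\begin{equation}\label{error}
E_T=O(m^{-\infty})\,t(x)^{-\beta}.
\end{equation}

\emph{Part 1. Proof of \eqref{main1}.} By the Hermitian symmetry of the kernel, we may take $x\in U_\gamma$ and $y\in U\setminus U_\sigma$. Let $T'$ be a jet functional at $y$. By \eqref{balls}, $K_T^\Omega$ vanishes on $B(y)$, so Lemma \ref{cauchy} gives
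$$|T'(K_T^M)|\le Cm^{n+k}\,t(y)^{n/2}E_T .$$
Since $t(y)\le t_\gamma\le C\sqrt m$, the right side is $O(m^{-\infty})\,t(x)^{-\beta}t(y)^{-\beta}$ by \eqref{error}. In view of \eqref{components}, this is \eqref{main1}.

\smallskip
\emph{Part 2. Proof of \eqref{main2}.} Let $T,T'$ be jet functionals at $x,y\in U_\gamma$. As $\Omega\subset U_\sigma$, \eqref{pythagoras} gives
$$\norm{K_T^{U_\sigma}-K_T^M}^2=\norm{K_T^{U_\sigma}}^2-\norm{K_T^M}^2\le\norm{K_T^\Omega}^2-\norm{K_T^M}^2=E_T^2,$$
and likewise for $T'$. By \eqref{components} and \eqref{pythagoras}, the corresponding component of the derivative of $B_{U_\sigma,m}-B_{M,m}$ is at most $E_TE_{T'}$ in absolute value. Now apply \eqref{error}.

\smallskip
\emph{Part 3. Proof of \eqref{main3}.} Lift $x\in U_\gamma$ to $\tilde x\in V$, and choose a linear form $\ell$ on $\C^d$ that vanishes at none of the points $F(g\tilde x)$, $g\in\Gamma$. The section $\prod_{g\in\Gamma}(\ell\circ F\circ g)\,e_\LL^m$ descends to $U$ and is nonzero at $x$. It decays exponentially in $t$, so it lies in $H_m(U)$. Hence $\rho_{U_\sigma,m}(x)>0$. Let $T$ be evaluation at $x$. Then $\rho_{M,m}\le\rho_{U_\sigma,m}\le\rho_{\Omega,m}$ at $x$, and Proposition \ref{key} gives
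$$0\le1-\frac{\rho_{M,m}(x)}{\rho_{U_\sigma,m}(x)}\le1-\frac{\rho_{M,m}(x)}{\rho_{\Omega,m}(x)}=\frac{E_T^2}{\norm{K_T^\Omega}^2}=O(m^{-\infty}).$$
This completes the proof.\qed

\begin{rmk}
The proof uses only \eqref{bounded}, and never the decay of $u$. Also, the last inequality in \eqref{sizes} can be weakened to $\delta t_\gamma\le C\log m$, at the cost of a larger power of $m$ in Lemma \ref{orthogonal}. So Theorem \ref{main} remains true for $\alpha=0$, and with the lower bound on $\gamma$ relaxed to $\gamma\ge e^{-\kappa\sqrt m}$.
\end{rmk}

\end{document}
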